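\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Nodal Domain Theorems\\ for Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Ge and Liu extended the discrete nodal domain theorems of Davies, Gladwell, Leydold, and Stadler from generalized Laplacians to all real symmetric matrices. We give a short proof of their theorem in full, assuming only the spectral theorem. The main step is unique continuation across weak nodal domains. We reduce it, by a minimum principle, to the eigenvalue equation at a single vertex. This needs no case distinction and no information on how nodal domains meet. The lower bound of Ge and Liu for the number of strong nodal domains follows from the same dimension count as the upper bounds.
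\end{abstract}

\section{Introduction}

By Courant's theorem \cite{Courant}, the $k$-th Dirichlet eigenfunction of a Euclidean domain has at most $k$ nodal domains. On a graph there are two ways to count, according to whether a domain may pass through zeros of the eigenfunction. Davies, Gladwell, Leydold, and Stadler \cite{DGLS} settled both for symmetric matrices with non-positive off-diagonal entries: on a connected graph, an eigenfunction of the $k$-th eigenvalue has at most $k$ weak and at most $k+r-1$ strong nodal domains, where $r$ is the multiplicity. Lower bounds go back to Fiedler \cite{Fiedler} for trees, and to Berkolaiko \cite{Berkolaiko} and Xu and Yau \cite{XY} for general graphs.

For an arbitrary symmetric matrix, the strong bound is due to Mohammadian \cite{Mohammadian}. Ge and Liu \cite{GL} defined weak nodal domains on the induced signed graph and proved the complete statement, which is Theorem \ref{thm:main} below. It consists of the strong bound, the weak bound, and the bound $k$ for strong nodal domains of eigenfunctions with minimal support. A version for $p$-Laplacians is given in \cite{GLZ}.

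Most of the work lies in the weak bound. The proof in \cite{GL}, like its unsigned model \cite{DLS,DGLS}, rescales an eigenfunction $f$ on each weak nodal domain and shows that the result is an eigenfunction only if all scaling factors agree. For this one shows that no three domains meet, that the neighbours of a zero shared by two domains lie in these two, and that the adjacency graph of the domains is connected \cite[Propositions 3.16, 3.17, Corollary 3.18]{GL}. Adjacent domains are then compared in two cases, one through the equality case of a quadratic form and one through the eigenvalue equation \cite[Lemma 4.6]{GL}. A further argument treats disconnected graphs. Recently, Lin \cite{Lin} gave a unified treatment by congruent quotient matrices, which also covers a more flexible notion of weak nodal domain. His approach to the weak bound uses Cauchy interlacing, Weyl's inequality, and the inertia of a block matrix built from a weighted incidence matrix, computed by a Schur complement.

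In this paper we replace all of these steps by one observation (Lemma \ref{lem:min}). Subtract from the rescaled eigenfunction the multiple of $f$ given by the \emph{smallest} scaling factor. The difference $h$ vanishes on one domain and has the sign of $f$ wherever it is non-zero. Walk from the domains where $h$ vanishes to the support of $h$ by a shortest route. At the last vertex before the support, the eigenvalue equation offers a final step of either sign. One of the two choices is a weak nodal domain walk, and this is a contradiction.

The ingredients are classical. Subtracting an extremal multiple is familiar from proofs of the Perron--Frobenius theorem and of the strong maximum principle. The eigenvalue equation at a zero is used in \cite{DLS,DGLS,GL}, there after subtracting the multiple belonging to an arbitrary domain. Our other lemma (Lemma \ref{lem:count}) is Courant's argument combined with an identity of Duval and Reiner \cite{DR}, and we claim no novelty for it. The simplification comes from the extremal choice, which makes the geometry of the domains irrelevant.

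Section \ref{sec:pre} fixes notation, and Section \ref{sec:domains} recalls the definitions of nodal domains. Section \ref{sec:upper} contains the whole proof of the main theorem. Section \ref{sec:lower}, which is not needed for it, derives the lower bound \cite[Theorem 6.6]{GL} from Lemma \ref{lem:count}. No result of the cited papers is used in any proof.

\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is a real symmetric matrix indexed by a set $V$ of $n$ elements, and vectors are regarded as functions on $V$. We fix an orthonormal basis $\varphi_1,\ldots,\varphi_n$ with
\[
M\varphi_i=\lambda_i\varphi_i,\qquad \lambda_1\le\cdots\le\lambda_n .
\]
The indicator function of $B\subseteq V$ is written $\mathbf 1_B$.

\begin{definition}
The \emph{induced signed graph} of $M$ is $\Gamma=(G,\sigma)$. Here $G=(V,E)$ joins distinct vertices $x,y$, written $x\sim y$, when $M_{xy}\ne0$, and $\sigma_{xy}=-M_{xy}/|M_{xy}|$. A \emph{walk} is a sequence $x_0\sim x_1\sim\cdots\sim x_m$; vertices may repeat.
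\end{definition}

\begin{definition}
An eigenfunction $f$ has \emph{minimal support} if no eigenfunction of the same eigenvalue has support strictly contained in $\supp(f)=\{x:f(x)\neq0\}$.
\end{definition}

\section{Strong and weak nodal domains on signed graphs}\label{sec:domains}

Let $f:V\to\mathbb R$ and $\Omega=\supp(f)$. The following notions are those of \cite[Definitions 3.1--3.4]{GL}.

\begin{definition}
A walk $x_0\sim\cdots\sim x_m$ is an \emph{S-walk} if $f(x_i)\sigma_{x_ix_{i+1}}f(x_{i+1})>0$ for all $0\le i<m$. It is a \emph{W-walk} if
\[
f(x_i)\,\sigma_{x_ix_{i+1}}\cdots\sigma_{x_{j-1}x_j}\,f(x_j)>0
\]
whenever $i<j$, $x_i,x_j\in\Omega$, and $x_{i+1},\ldots,x_{j-1}\notin\Omega$.
\end{definition}

\begin{definition}
Two vertices of $\Omega$ are in the same \emph{strong class} (\emph{weak class}) if they are equal or joined by an S-walk (a W-walk). The numbers of strong and weak classes are denoted by $\mathfrak S(f)$ and $\mathfrak W(f)$.
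\end{definition}

A strong nodal domain is the subgraph induced by a strong class. A weak nodal domain is the subgraph induced by a weak class together with the zeros joined to it by W-walks. So $\mathfrak S(f)$ and $\mathfrak W(f)$ count the nodal domains, and we shall work with the classes only.

Let $U_S$ (respectively $U_W$) be the space of functions $g$ that vanish outside $\Omega$ and for which $g/f$ is constant on every strong (respectively weak) class. Every S-walk is a W-walk, so
\[
f\in U_W\subseteq U_S,\qquad \dim U_S=\mathfrak S(f),\qquad \dim U_W=\mathfrak W(f).
\]

\section{Nodal domain theorems}\label{sec:upper}

\begin{theorem}[{\cite[Theorem 4.1]{GL}}]\label{thm:main}
Let $M$ be a real symmetric matrix whose induced signed graph has $c$ connected components. Let $f$ be any eigenfunction of the $k$-th eigenvalue $\lambda_k$, and let $r$ be the multiplicity of $\lambda_k$. Then
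\[
\mathfrak S(f)\le k+r-1\qquad\text{and}\qquad \mathfrak W(f)\le k+c-1 .
\]
If $f$ has minimal support, then $\mathfrak S(f)\le k$.
\end{theorem}

Put $A=M-\lambda_kI$ and $K=\ker A$. All three bounds come from the following count.

\begin{lemma}\label{lem:count}
Every subspace $U\subseteq U_S$ satisfies $\dim U\le k-1+\dim(U\cap K)$.
\end{lemma}

\begin{proof}
Let $a:V\to\mathbb R$ and $g=af$. Expanding the square and using $Af=0$ gives
\begin{equation}\label{eq:id}
\sum_{\{x,y\}\in E}(-M_{xy})f(x)f(y)\bigl(a(x)-a(y)\bigr)^2
=\langle g,Ag\rangle-\langle a^2f,Af\rangle=\langle g,Ag\rangle .
\end{equation}
An edge with $(-M_{xy})f(x)f(y)>0$ is an S-walk, so $a(x)=a(y)$ on it if $g\in U_S$. Hence $\langle g,Ag\rangle\le0$ for all $g\in U$.

The functions $g\in U$ orthogonal to $\varphi_1,\ldots,\varphi_{k-1}$ form a space of dimension at least $\dim U-(k-1)$. Each of them satisfies
\[
0\ge\langle g,Ag\rangle=\sum_{i\ge k}(\lambda_i-\lambda_k)\langle g,\varphi_i\rangle^2 .
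\]
The terms on the right are non-negative, so they all vanish, and $g\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: the bounds for $\mathfrak S(f)$]
Take $U=U_S$ in Lemma \ref{lem:count}. The first bound follows from $\dim K=r$. Now let $f$ have minimal support and fix $x\in\Omega$. For $g\in U_S\cap K$, the function $g-\frac{g(x)}{f(x)}f\in K$ is supported in $\Omega\setminus\{x\}$, so it is zero. Thus $\dim(U_S\cap K)=1$ and $\mathfrak S(f)\le k$.
\end{proof}

For the weak bound we use a minimum principle.

\begin{lemma}\label{lem:min}
On each connected component $C$ of $G$, every $g\in U_W\cap K$ is a multiple of $f$.
\end{lemma}

\begin{proof}
We may assume that $C$ meets $\Omega$, since otherwise $g=0$ on $C$. Let $t$ be the minimum of $g/f$ on $C\cap\Omega$, and put $h=g-tf\in U_W\cap K$. Then $h$ vanishes at some vertex of $C\cap\Omega$, and
\begin{equation}\label{eq:sign}
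h(y)f(y)>0\qquad\text{whenever }y\in C\text{ and }h(y)\ne0 .
\end{equation}

Suppose that $h$ is not identically zero on $C$. Among all walks $x_0\sim\cdots\sim x_m$ in $C$ with $f(x_0)\ne0$, $h(x_0)=0$ and $h(x_m)\ne0$, choose a shortest one. By minimality, first $h$ and then $f$ must vanish at $x_1,\ldots,x_{m-1}$. The vertex $x=x_{m-1}$ has $h(x)=0$, so
\[
0=Ah(x)=\sum_{y\sim x}M_{xy}h(y).
\]
The term $y=x_m$ is non-zero, so the sum has terms of both signs. We can therefore choose $y\sim x$ with
\[
f(x_0)\,\sigma_{x_0x_1}\cdots\sigma_{x_{m-2}x_{m-1}}\,\sigma_{xy}\,h(y)>0 ,
\]
where the product of signs is just $\sigma_{xy}$ if $m=1$. By \eqref{eq:sign}, the same inequality holds with $f(y)$ in place of $h(y)$. So $x_0\sim\cdots\sim x_{m-1}\sim y$ is a W-walk, and $x_0,y$ lie in one weak class. Since $h\in U_W$, $h(x_0)=0$ forces $h(y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: the bound for $\mathfrak W(f)$]
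By Lemma \ref{lem:min}, $\dim(U_W\cap K)\le c$. Take $U=U_W$ in Lemma \ref{lem:count}.
\end{proof}

\begin{remark}
The W-walk found in Lemma \ref{lem:min} has no repeated vertex. So the same proof gives the bound $k+c-1$ for the classes of the equivalence relation generated by W-walks without repeated vertices. These can be more numerous than the weak classes, because a W-walk may reverse its sign by going around a negative cycle of zeros.
\end{remark}

\section{Lower bounds of the number of strong nodal domains}\label{sec:lower}

For a graph $X$ with $c(X)$ components, write $\ell(X)=|E(X)|-|V(X)|+c(X)$. Let $G'$ be the subgraph of $G$ induced by $\Omega$. Split it into two graphs $H_+$ and $H_-$ on $\Omega$, putting the edge $\{x,y\}$ in $H_+$ if $f(x)\sigma_{xy}f(y)>0$ and in $H_-$ otherwise. Set $\ell'=\ell(G')$ and $\ell_\pm=\ell(H_\pm)$.

\begin{definition}[{\cite[Definitions 6.3 and 6.5]{GL}}]
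A vertex $x$ of degree $d_x$ is \emph{tree-like} if deleting it raises the number of components by $d_x-1$, that is, if its neighbours lie in distinct components of $G-x$. Let $\mathcal F^c$ be the set of tree-like zeros of $f$ with a neighbour in $\Omega$. The remaining zeros form the \emph{Fiedler zero set} $\mathcal F$.
\end{definition}

\begin{theorem}\label{thm:lower}
Let $f$ be an eigenfunction of $\lambda_k$, where $\lambda_k$ has multiplicity $r$ and $k$ is the first index at which this eigenvalue occurs. Then
\[
\mathfrak S(f)\ge k+r-1-\ell'+\ell_++\ell_--|\mathcal F| .
\]
\end{theorem}

\begin{remark}
Dropping $\ell_-\ge0$ gives \cite[Theorem 6.6]{GL}. For $f$ without zeros, the idea of applying an upper bound to $-M$, and the term $\ell_-$, appear in McKenzie and Urschel \cite[Section 2.1]{MU}; see \cite{BBG} for an approach through the cycle space. Lin \cite[Sections 3 and 4]{Lin} uses the same duality in the presence of zeros. The functions $f\mathbf 1_B$ below also occur in \cite{GL,Lin}, following \cite{Fiedler}. There they track the inertia while zeros are deleted one at a time. Here they only bound a rank.
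\end{remark}

\begin{proof}
Let $\overline U_S$ and $\overline{\mathfrak S}(f)=\dim\overline U_S$ be defined as before, but for $-M$, whose strong classes are the components of $H_-$. Since $-\lambda_k$ is the $(n-k-r+2)$-th eigenvalue of $-M$, Lemma \ref{lem:count} gives
\begin{equation}\label{eq:dual}
\overline{\mathfrak S}(f)\le n-k-r+1+\dim(\overline U_S\cap K).
\end{equation}

Let $L$ be the span of the functions $f\mathbf 1_D$, where $D$ runs over the $c'=c(G')$ components of $G'$. If $g=af\in\overline U_S\cap K$, then the sum in \eqref{eq:id} is zero. Only edges of $H_+$ can contribute to it, and their coefficients are positive. So $a$ is constant along the edges of $H_+$ as well as those of $H_-$, and $g\in L$.

For $x\in\mathcal F^c$, choose a neighbour $y\in\Omega$ and let $B$ be the component of $G-x$ containing $y$. Then $f\mathbf 1_B\in L$. The only edge leaving $B$ is $\{x,y\}$, and $f(x)=0$, so
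\[
A(f\mathbf 1_B)=M_{xy}f(y)\,\mathbf 1_{\{x\}}\ne0 .
\]
Hence the restriction of $A$ to $L$ has rank at least $|\mathcal F^c|$, and
\begin{equation}\label{eq:rank}
\dim(\overline U_S\cap K)\le\dim(L\cap K)\le c'-|\mathcal F^c| .
\end{equation}

Finally, $|E(H_+)|+|E(H_-)|=|E(G')|$, $c(H_+)=\mathfrak S(f)$ and $c(H_-)=\overline{\mathfrak S}(f)$. By the definition of $\ell$,
\[
\mathfrak S(f)+\overline{\mathfrak S}(f)=|\Omega|+c'-\ell'+\ell_++\ell_- .
\]
Substituting \eqref{eq:dual}, \eqref{eq:rank} and $|\Omega|=n-|\mathcal F|-|\mathcal F^c|$ gives the claim.
\end{proof}

\end{document}
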